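\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Iso}{\operatorname{Iso}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{quest}{Question}

\title{Cusps and rotations in the $p$-Gurariy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mazur rotations problem; quasi-Banach space; Gurariy space;
transitivity; turbulence}
\thanks{2020 {\it Mathematics Subject Classification}. 46A16, 46B04, 03E15}

\begin{document}

\begin{abstract}
We show that the $p$-Gurariy space is not transitive when $0<p<1$. Unlike
what happens for $p=1$, every orbit in its unit sphere is meagre, and the
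action of the isometry group is turbulent.
\end{abstract}

\maketitle

\section*{Introduction}

A space is called \emph{transitive}, or isotropic, if its unit sphere is a
single orbit of the group of linear surjective isometries. Mazur asked whether
a separable transitive Banach space must be a Hilbert space. We refer to
\cite{CFR} for the history of this problem and to \cite{Wu} for recent work.

The question also makes sense without local convexity, and there one finds a
natural candidate for a counterexample. For each $0<p\le1$, Cabello S\'anchez,
Garbuli\'nska-W\k{e}grzyn and Kubi\'s \cite{CGK} showed that there is a unique
separable $p$-Banach space $\G_p$ of almost universal disposition. It contains
every separable $p$-Banach space isometrically, and all the orbits in its
sphere are dense.

\begin{quest}\label{q:main}
Is $\G_p$ transitive for $0<p<1$?
\end{quest}

For the classical Gurariy space $\G_1$ the matter is well understood. Its
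sphere has nonsmooth points, because $\G_1$ contains $\ell_1^2$, and a dense
$G_\delta$ set of smooth points, by a theorem of Mazur \cite{Mazur}. So $\G_1$
is not transitive. It fails only narrowly: Lusky \cite{Lusky} proved that the
smooth points form one orbit. The authors of \cite{CGK} point out in their
closing remarks that the argument through Mazur's theorem is unavailable when
$p<1$. In that range $\G_p$ has no nonzero continuous functionals, let alone
smooth points. We know of no later answer to Question~\ref{q:main}.

We answer it in the negative, and show that Lusky's theorem has no counterpart
either: \emph{every orbit in the sphere of $\G_p$ is meagre}. The reason is that
a large orbit forces the quasinorm to have almost the same increments at all
nearby points. When $p<1$, adding up these increments rules out cusps, and
$\G_p$ has cusps everywhere.

The paper is arranged as follows.

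Section~\ref{sec:blunt} introduces \emph{blunt} points, our substitute for
smooth points, and proves that a point with nonmeagre orbit is blunt. It
follows that, for $p<1$, no separable transitive $p$-Banach space contains
$\ell_p^2$ isometrically. This already answers Question~\ref{q:main}.

Section~\ref{sec:Gp} contains the main result: the isometry group of $\G_p$
acts turbulently on the sphere. In particular there are continuum many orbits,
and they cannot be classified by countable structures.

Section~\ref{sec:other} deals with general quasi-Banach spaces. We prove that a
separable transitive one is a Banach space if its orbits of pairs form a
precompact set. We do not know how to remove this hypothesis, and an example
shows that bluntness alone cannot do it. So neither Mazur's problem nor its
general quasi-Banach version is settled here.

Section~\ref{sec:misc} collects two questions and some attributions.

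\subsection*{Notations, conventions}
The scalar field $\K$ is real or complex, and all spaces are nonzero. For
$0<p\le 1$, a $p$-norm is a quasinorm such that
$\|x+y\|^p\le\|x\|^p+\|y\|^p$. A $p$-Banach space is a space which is complete
for the metric $\|x-y\|^p$. We shall constantly use the inequality
$$
\big|\|x\|^p-\|y\|^p\big|\le\|x-y\|^p.
$$
A quasi-Banach space is $q$-convex if there is a constant $C$ such that
$\|\sum_i x_i\|^q\le C\sum_i\|x_i\|^q$ for all finite sums. By the
Aoki--Rolewicz theorem every quasi-Banach space is $q$-convex for some
$0<q\le1$; see \cite{KPR}.

The unit sphere of $X$ is denoted by $S$, the identity by ${\bf I}$, and the
group of linear surjective isometries by $\Iso(X)$. This group carries the
topology of pointwise convergence. If $X$ is a separable $p$-Banach space, then
$\Iso(X)$ is a closed subgroup of the isometry group of a complete separable
metric space. Hence it is a Polish group \cite[\S\,9]{Kechris}, and it acts
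continuously on the Polish space $S$. Orbits are called dense or meagre
relative to $S$.

An $\eta$-isometry, where $0<\eta<1$, is a linear map $u$, not necessarily
onto, such that $(1-\eta)\|x\|\le\|ux\|\le(1+\eta)\|x\|$ for all $x$.

\section{Large orbits and blunt points}\label{sec:blunt}

We begin with two definitions.

\begin{defi}
A quasi-Banach space $X$ is \emph{transitive} if $S$ is a single orbit of
$\Iso(X)$. It is \emph{almost transitive} if every orbit is dense in $S$.
\end{defi}

\begin{defi}\label{def:blunt}
Let $X$ be a $p$-Banach space, with $0<p<1$. A point $x\in S$ is \emph{blunt}
if, for every $y\in X$,
$$
\lim_{\substack{z\to x\\ t\to0}}\frac{\|z+ty\|^p-\|z\|^p}{|t|^p}=0,
$$
where $z$ ranges over $X$ and $t$ over the nonzero scalars.
\end{defi}

The quotient never exceeds $\|y\|^p$ in absolute value. The basic example of a
point that is not blunt is the first unit vector of $\ell_p^2$, where there is
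a cusp: $\|e_1+te_2\|^p=1+|t|^p$. It is important that the base point $z$ is
allowed to move.

\begin{theorem}\label{th:blunt}
Let $X$ be a separable $p$-Banach space, with $0<p<1$. If the orbit of
$x\in S$ is not meagre, then $x$ is blunt.
\end{theorem}

We need the first step in the proof of Effros's theorem \cite{Effros}, which
we include.

\begin{lemma}\label{lem:effros}
Let $X$ and $x$ be as in the theorem, and let $V$ be a neighbourhood of
${\bf I}$ in $\Iso(X)$. Then the closure of $Vx$ is a neighbourhood of $x$
in $S$.
\end{lemma}

\begin{proof}
Take an open neighbourhood $W$ of ${\bf I}$ with $W^{-1}W\subset V$. Countably
many left translates of $W$ cover $\Iso(X)$, so $Wx$ is not meagre. Hence
$\overline{Wx}$ has nonempty interior, and this interior contains $Tx$ for some
$T\in W$. Then $x$ is interior to
$T^{-1}\overline{Wx}\subset\overline{Vx}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:blunt}]
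By homogeneity it suffices to consider $y\in S$. Fix $\eps>0$ and put
$$
\Delta(z,t)=\|z+ty\|^p-\|z\|^p .
$$
Then $|\Delta(z,t)|\le|t|^p$ and $|\Delta(z,t)-\Delta(z,s)|\le|t-s|^p$.

Let $V=\{T\in\Iso(X):\|Ty-y\|^p<\eps\}$. If $z=Tx$ with $T\in V$, then
$\|z+tTy\|=\|x+ty\|$, and so
\begin{equation}\label{eq:sphere}
|\Delta(z,t)-\Delta(x,t)|\le\eps|t|^p\qquad\text{for all }t\in\K.
\end{equation}
This is a closed condition on $z$. By Lemma~\ref{lem:effros} it holds for all
$z$ in a neighbourhood of $x$ in $S$.

Next we leave the sphere. Let $z\in X$ be close to $x$ and put $r=\|z\|$. Since
$\Delta(z,t)=r^p\Delta(z/r,t/r)$, applying (\ref{eq:sphere}) to $z/r$ gives
$$
|\Delta(z,t)-r^p\Delta(x,t/r)|\le\eps|t|^p.
$$
Moreover,
$$
|r^p\Delta(x,t/r)-\Delta(x,t)|\le\big(|1-r^{-p}|+|1-r^{-1}|^p\big)|t|^p,
$$
and the factor in parentheses tends to $0$ as $z\to x$. Thus $x$ has a
neighbourhood $U$ in $X$ such that
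\begin{equation}\label{eq:space}
|\Delta(z,t)-\Delta(x,t)|\le2\eps|t|^p\qquad(z\in U,\ t\in\K).
\end{equation}

Now we use that $p<1$. Choose a positive integer $n$ with $n^{p-1}\le\eps$. If
$|t|$ is small enough, the points $x+kty$, for $0\le k<n$, all lie in $U$. The
telescoping identity
$$
\Delta(x,nt)=\sum_{k=0}^{n-1}\Delta(x+kty,t)
$$
and (\ref{eq:space}) yield
$$
n|\Delta(x,t)|\le|\Delta(x,nt)|+2n\eps|t|^p\le(n^p+2n\eps)|t|^p.
$$
Hence $|\Delta(x,t)|\le3\eps|t|^p$ for small $|t|$. Using (\ref{eq:space}) once
more, we get $|\Delta(z,t)|\le5\eps|t|^p$ for these $t$ and all $z\in U$.
\end{proof}

\begin{cor}\label{cor:lp2}
Let $0<p<1$. Every point of the sphere of a separable transitive $p$-Banach
space is blunt. In particular, such a space contains no isometric copy of
$\ell_p^2$.
\end{cor}

\begin{proof}
The only orbit is $S$, which is not meagre by Baire's theorem.
\end{proof}

As $\G_p$ contains $\ell_p^2$ isometrically, Question~\ref{q:main} has a
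negative answer. Containing $\ell_p^2$ does not by itself make all orbits
small: in $L_p[0,1]$ the norm-one functions of full support form a comeagre
orbit.

\section{The orbits of the Gurariy spaces}\label{sec:Gp}

Throughout this section $0<p<1$. We use the following two properties of the
separable $p$-Banach space $\G_p$, both from \cite{CGK}. The first is its
defining property. The second is a weak form of the uniqueness theorem proved
there, which extends that of Kubi\'s and Solecki \cite{KS}.

\smallskip\noindent
$(\dag)$ Let $E\subset\G_p$ be a subspace and $u:E\to F$ an isometric
embedding into a finite-dimensional $p$-normed space. For every $\eta\in(0,1)$
there is an $\eta$-isometry $\varphi:F\to\G_p$ such that $\varphi(ue)=e$ for
all $e\in E$.

\smallskip\noindent
$(\ddag)$ For every $\theta>0$ there is $\eta\in(0,1)$ with the following
property. If $E\subset\G_p$ is finite-dimensional and $u:E\to\G_p$ is an
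$\eta$-isometry, then some $T\in\Iso(\G_p)$ satisfies
$\|Te-ue\|\le\theta\|e\|$ for all $e\in E$.

\smallskip
We also recall a definition of Hjorth \cite{Hjorth}. Let a Polish group $G$ act
continuously on a Polish space. Let $U$ be an open neighbourhood of a point
$x$, and $V$ a neighbourhood of the identity of $G$. The \emph{local orbit}
$\mathcal O(x,U,V)$ consists of the endpoints of the finite sequences
$x=x_0,x_1,\dots,x_n$ in $U$ such that $x_{j+1}\in Vx_j$ for every $j<n$. The
action is \emph{turbulent} if every orbit is dense and meagre, and the closure
of every local orbit has nonempty interior.

\begin{theorem}\label{th:main}
For $0<p<1$, the action of $\Iso(\G_p)$ on the unit sphere of $\G_p$ is
turbulent. In particular, every orbit is meagre.
\end{theorem}

The proof occupies the next two subsections.

\subsection{Cusps everywhere}
By adding one dimension we can place a cusp of full strength next to any given
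point, without changing the direction of the cusp.

\begin{lemma}\label{lem:cusp}
Let $E$ be a $p$-normed plane spanned by unit vectors $x,y$ such that
$\|sx+ty\|\ge|t|$ for all scalars $s,t$. For each $c\in(0,1)$ there are a
three-dimensional $p$-normed space $F$ containing $E$ isometrically and a
vector $z\in F$ such that $\|z-x\|^p\le c$ and
$$
\|z+ty\|^p=1+|t|^p\qquad\text{whenever }\ 2|t|^p\le c^{1/(1-p)}.
$$
\end{lemma}

\begin{proof}
On $F=E\oplus\K w$ define
$$
\|e+\lambda w\|_F^p=\inf_{\mu\in\K}
\big\{\|e-\mu x\|^p+c|\lambda-\mu|^p+|\mu|^p\big\}.
$$
The right-hand side is subadditive, homogeneous of degree $p$, and at least
$c|\lambda|^p$. When $\lambda=0$ it equals $\|e\|^p$, because
$\|e\|^p\le\|e-\mu x\|^p+|\mu|^p$. So we have defined a $p$-norm extending that
of $E$.

Put $z=x+w$. The choice $\mu=0$ shows that $\|z-x\|_F^p\le c$. Substituting
$s=1-\mu$, we have $\|z+ty\|_F^p=\inf_s\Phi(s)$, where
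$$
\Phi(s)=\|sx+ty\|^p+c|s|^p+|1-s|^p.
$$
Since $\Phi(0)=1+|t|^p$, only the lower bound needs proof. Let
$\sigma=c^{1/(1-p)}$, so that $\sigma<1$ and $c\sigma^p=\sigma$, and assume
$2|t|^p\le\sigma$.

If $|s|\le\sigma$, then $c|s|^p\ge|s|$ and $|1-s|^p\ge1-|s|$, while
$\|sx+ty\|^p\ge|t|^p$. Hence $\Phi(s)\ge1+|t|^p$.

If $|s|>\sigma$, we use $\|sx+ty\|^p\ge|s|^p-|t|^p$ and
$|s|^p+|1-s|^p\ge1$. They give $\Phi(s)\ge1+\sigma-|t|^p\ge1+|t|^p$.
\end{proof}

\begin{prop}\label{prop:noblunt}
The sphere of $\G_p$ has no blunt points.
\end{prop}

\begin{proof}
Let $x\in S$ and let $E$ be a plane containing it. Take
$y_0\in E\setminus\K x$, choose a vector of least quasinorm in $y_0+\K x$, and
normalize it. The resulting $y\in S$ satisfies $\|sx+ty\|\ge|t|$ for all
$s,t$.

Given $c\in(0,1)$, let $F$ and $z$ be as in Lemma~\ref{lem:cusp}; note that
$\|z\|=1$. Fix $t\in(0,c)$ with $2t^p\le c^{1/(1-p)}$, and then choose
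$\eta\in(0,1)$ so small that
$$
(1-\eta)^p(1+t^p)-(1+\eta)^p\ge t^p/2.
$$
By $(\dag)$ there is an $\eta$-isometry $\varphi:F\to\G_p$ which is the
identity on $E$. The point $z'=\varphi(z)$ satisfies
$$
\|z'-x\|^p\le2c,\qquad \|z'+ty\|^p-\|z'\|^p\ge t^p/2.
$$
Since $y$ does not depend on $c$, letting $c\to0$ shows that $x$ is not blunt.
\end{proof}

\subsection{Moving in small steps}
The cusps prevent us from reaching all points near $x$, even approximately,
with one isometry close to the identity. Many such isometries in succession
are enough, because $\ell_p$-sums allow us to change the geometry at $x$ a
small fraction at a time.

\begin{lemma}\label{lem:local}
Let $x$ be a point of the sphere of $\G_p$. The closure of every local orbit
$\mathcal O(x,U,V)$ is a neighbourhood of $x$ in $S$.
\end{lemma}

\begin{proof}
Choose $r,\eps>0$ and a finite-dimensional subspace $E$ containing $x$ so that
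\begin{align*}
U&\supset\{z\in S:\|z-x\|<2r\},\\
V&\supset\{T\in\Iso(\G_p):\|Te-e\|\le\eps\|e\|\text{ for all }e\in E\}.
\end{align*}
Let $x'\in S$ with $\|x'-x\|<r$. We show that $x'$ is in the closure of
$\mathcal O(x,U,V)$.

Put $E'=E+\K x'$ and let $W$ be the quotient of $E\oplus_pE'$ by the line
spanned by $(x,-x')$. The natural map $a:E\to W$ is isometric, since
$\|e+\lambda x\|^p+|\lambda|^p\ge\|e\|^p$. The same holds for $b:E'\to W$, and
$ax=bx'$.

Fix $n$ with $4/n<\eps^p$. Let $F=W^n$, with
$$
\|(w_1,\dots,w_n)\|^p=\frac1n\sum_{i=1}^n\|w_i\|^p.
$$
For $0\le j\le n$ define an isometric embedding $u_j:E\to F$ by
$$
u_je=(\underbrace{be,\dots,be}_{j\text{ times}},
\underbrace{ae,\dots,ae}_{n-j\text{ times}}).
$$
The same formula defines $u_n$ as an isometric embedding of the whole of $E'$.
We have $u_nx'=u_0x$, and
\begin{align}
\|u_{j+1}e-u_je\|^p&\le\tfrac2n\|e\|^p &&(e\in E,\ j<n),\label{eq:step}\\
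\|u_jx-u_0x\|^p&=\tfrac jn\|x-x'\|^p<r^p &&(j\le n).\label{eq:stay}
\end{align}

Let $\theta>0$ be any number such that
$$
2\theta^p+4/n\le\eps^p\qquad\text{and}\qquad(3r/2)^p+\theta^p<(2r)^p,
$$
and let $\eta\le1/2$ correspond to $\theta$ in $(\ddag)$. By $(\dag)$ there is
an $\eta$-isometry $\varphi:F\to\G_p$ such that $\varphi u_0$ is the identity
on $E$. Put $T_0={\bf I}$. By $(\ddag)$ there are
$T_1,\dots,T_n\in\Iso(\G_p)$ with
$$
\|T_je-\varphi u_je\|\le\theta\|e\|
$$
for all $e\in E$, and for all $e\in E'$ when $j=n$.

Consider the points $x_j=T_j^{-1}x$. They lie in $U$, since (\ref{eq:stay})
gives
$$
\|x_j-x\|^p=\|\varphi u_0x-T_jx\|^p\le(1+\eta)^pr^p+\theta^p<(2r)^p.
$$
We have $x_{j+1}=T_{j+1}^{-1}T_jx_j$. For $e\in E$, (\ref{eq:step}) gives
$$
\|T_{j+1}^{-1}T_je-e\|^p=\|T_je-T_{j+1}e\|^p
\le(2\theta^p+4/n)\|e\|^p\le\eps^p\|e\|^p,
$$
so that $T_{j+1}^{-1}T_j\in V$. Therefore $x_n\in\mathcal O(x,U,V)$. Finally,
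$$
\|x_n-x'\|=\|x-T_nx'\|=\|\varphi u_nx'-T_nx'\|\le\theta,
$$
and $\theta$ can be taken as small as we please.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
All orbits are dense, by $(\ddag)$ applied to lines. They are meagre by
Theorem~\ref{th:blunt} and Proposition~\ref{prop:noblunt}. The condition on
local orbits is Lemma~\ref{lem:local}.
\end{proof}

\begin{cor}
Let $0<p<1$.
\begin{itemize}
\item[(a)] The sphere of $\G_p$ contains a Cantor set whose points lie in
pairwise different orbits.
\item[(b)] There is no Baire measurable assignment of countable structures, in
a countable language, to the unit vectors of $\G_p$ such that two vectors
receive isomorphic structures exactly when they lie in the same orbit.
\end{itemize}
\end{cor}

\begin{proof}
(a) The orbit relation is an analytic subset of $S\times S$ with meagre
sections, so it is meagre by the Kuratowski--Ulam theorem. By Mycielski's
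theorem, a meagre equivalence relation on a nonempty perfect Polish space
admits a Cantor set of pairwise inequivalent points. See
\cite[8.41 and 19.1]{Kechris}.

(b) Hjorth's theorem \cite[Chapter 3]{Hjorth} says the following about a
turbulent action. If a Baire measurable assignment of countable structures
sends points of the same orbit to isomorphic structures, then it sends a
comeagre set into one isomorphism class. A comeagre set is not contained in
one orbit.
\end{proof}

\section{Other quasi-Banach spaces}\label{sec:other}

We now start from an arbitrary quasinorm, which is not even assumed to be
continuous. To apply Theorem~\ref{th:blunt} we first have to find the right
exponent.

\subsection{Spaces with few pairs}
Say that $X$ has \emph{few pairs} if for every $\eps>0$ there is a finite set
$A\subset S\times S$ with the following property: given $x,y\in S$, there are
$(x',y')\in A$ and $T\in\Iso(X)$ such that $\|Tx-x'\|<\eps$ and
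$\|Ty-y'\|<\eps$. This is the condition on pairs in the definition of an
approximately oligomorphic action.

\begin{theorem}\label{th:few}
A separable transitive quasi-Banach space with few pairs is a Banach space:
its quasinorm is a norm.
\end{theorem}

The proof rests on the fact that an almost transitive quasinorm is as convex
as its topology allows.

\begin{lemma}\label{lem:exponent}
Let $X$ be an almost transitive quasi-Banach space.
\begin{itemize}
\item[(a)] If $X$ is $q$-convex, where $0<q\le1$, then its quasinorm is a
$q$-norm.
\item[(b)] There is a largest $p\in(0,1]$ for which the quasinorm is a
$p$-norm. If $p<1$, there are $x_n,y_n\in S$ and positive numbers $t_n\to0$
such that
$$
\frac{\|x_n+t_ny_n\|^p-1}{t_n^p}\longrightarrow1.
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The formula $|x|^q=\inf\{\sum_i\|x_i\|^q:x=\sum_ix_i\}$, over finite sums,
defines an equivalent $q$-norm. It is continuous and invariant under
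$\Iso(X)$, hence constant on $S$. So $\|\cdot\|$ is a multiple of $|\cdot|$.

(b) The set of $q\in(0,1]$ for which $\|\cdot\|$ is a $q$-norm is closed in
$(0,1]$. It is nonempty by (a) and the Aoki--Rolewicz theorem, so it has a
largest element $p$.

Suppose that $p<1$ and that there are no sequences as in the statement. The
quotients there never exceed $1$, so there are $\gamma,\tau\in(0,1)$ such that
$$
\|x+ty\|^p\le1+\gamma t^p\qquad(x,y\in S,\ 0\le t\le\tau).
$$
Let $\|v\|\le1$. If $\|s\|\ge1/\tau$, this gives
$\|s+v\|^p\le\|s\|^p+\gamma$. Otherwise $\|s+v\|^p\le\tau^{-p}+1$. By
induction, the numbers
$$
a_n=\sup\{\|v_1+\dots+v_n\|:\|v_i\|\le1\}
$$
satisfy $a_n^p\le\tau^{-p}+1+\gamma n$. Fix $N\ge2$ with $a_N^p<N$. As
$a_N\ge N$, we can write $a_N=N^{1/r}$ with $p<r\le1$. The sequence $(a_n)$ is
nondecreasing and $a_{mn}\le a_ma_n$. Hence $a_n\le(Nn)^{1/r}$ for all $n$.

Take $q\in(p,r)$ and a finite family with $\sum_i\|v_i\|^q\le1$. For $k\ge0$,
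let $s_k$ be the sum of those $v_i$ for which
$2^{-k-1}<\|v_i\|\le2^{-k}$. There are at most $2^{(k+1)q}$ of them, so
$$
\Big\|\sum_iv_i\Big\|^p\le\sum_{k\ge0}\|s_k\|^p
\le\sum_{k\ge0}2^{-kp}\big(N2^{(k+1)q}\big)^{p/r}.
$$
The last series converges because $q<r$. Thus $X$ is $q$-convex, and (a)
contradicts the maximality of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:few}]
Let $p$ be as in Lemma~\ref{lem:exponent}(b). Assume $p<1$ and take
$x_n,y_n,t_n$ as there. The pseudometric
$$
\rho\big((x,y),(x',y')\big)=
\inf_{T\in\Iso(X)}\big(\|Tx-x'\|^p+\|Ty-y'\|^p\big)
$$
is totally bounded on $S\times S$. Passing to a subsequence, we may assume that
the $\rho$-distance from $(x_n,y_n)$ to $(x_{n+1},y_{n+1})$ is less than
$2^{-n}$. Replacing the pairs one after another by their images under suitable
isometries, we may even assume that
$$
\|x_{n+1}-x_n\|^p+\|y_{n+1}-y_n\|^p<2^{-n}.
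$$
Then $x_n\to x$ and $y_n\to y$ for some $x,y\in S$, and
$$
\frac{\|x_n+t_ny\|^p-1}{t_n^p}\ge
\frac{\|x_n+t_ny_n\|^p-1}{t_n^p}-\|y_n-y\|^p\longrightarrow1.
$$
So $x$ is not blunt, contrary to Corollary~\ref{cor:lp2}.
\end{proof}

\subsection{A space without cusps}
Transitivity entered the last proof only through almost transitivity and
bluntness. Without the hypothesis on pairs, these two properties do not imply
local convexity.

\begin{prop}\label{prop:example}
For each $0<p<1$ there is a separable, almost transitive $p$-Banach space which
is not locally convex and all of whose unit vectors are blunt.
\end{prop}

\begin{proof}
By a \emph{block} we mean a pair $(\mu,V)$, where $\mu$ is an absolutely
continuous probability on some $\R^d$, and $V\subset L_p(\mu)$ is a
finite-dimensional space of rational functions containing $1$. A nonzero
element of $V$ is nonzero almost everywhere. The product
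$(\mu\times\mu',V\otimes V')$ of two blocks is a block. So is the quotient
$(|x|^p\mu,V/x)$ of a block by a unit vector $x\in V$.

Let $\xi$ be the identity function on $\R$. If $\mu_0$ is uniform on
$[-1-\delta,-1+\delta]\cup[1-\delta,1+\delta]$, then
$\|1\pm\xi\|\to2^{1-1/p}<1$ as $\delta\to0$. Fix $\delta$ with
$\|1+\xi\|+\|1-\xi\|<2$, and let $V_0$ be the span of $1$ and $\xi$.

Closing up in countably many steps, we obtain a countable family $\mathcal C$
of blocks which contains $(\mu_0,V_0)$, is closed under products, and contains
the quotients of each of its members by a dense set of unit vectors. Let
$(\mu_i,V_i)_{i\ge1}$ list the members of $\mathcal C$, each one infinitely
often. Put $W_n=V_1\otimes\dots\otimes V_n$, and let $X$ be the closure of
$\bigcup_nW_n$ in $L_p(\prod_i\mu_i)$.

\emph{$X$ is almost transitive.} Let $x\in W_n$ be a unit vector such that the
quotient of $(\mu_1\times\dots\times\mu_n,W_n)$ by $x$ belongs to
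$\mathcal C$. These vectors are dense in $S$. Replace the first $n$ blocks of
the list by that single quotient. Division by $x$ is an isometry of $X$ onto
the space built from the new list, and it sends $x$ to $1$. The new list is a
rearrangement of the old one, so a permutation of the factors takes us back
onto $X$ and fixes $1$. Hence the orbit of $1$ is dense, and then so is every
orbit.

\emph{$X$ is not locally convex.} The triangle inequality fails in $V_0$, which
$X$ contains isometrically. By Lemma~\ref{lem:exponent}(a), $X$ is not
$1$-convex.

\emph{Each $x\in S$ is nonzero almost everywhere.} Fix $n$. Approximate $x$
fast enough from $\bigcup_mW_m$ and apply Fubini's theorem. Since $W_n$ is
closed, for almost every value of the factors after the $n$-th the
corresponding section of $x$ belongs to $W_n$. Such a section is either zero or
nonzero almost everywhere. Thus the event $\{x=0\}$ is independent of the first
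$n$ factors, for every $n$. Its probability is therefore $0$ or $1$, and it
cannot be $1$.

\emph{Each $x\in S$ is blunt.} Let $y\in X$, $z_k\to x$ and $0\ne t_k\to0$.
Passing to a subsequence we may assume that $z_k\to x$ almost everywhere. The
functions
$$
\frac{|z_k+t_ky|^p-|z_k|^p}{|t_k|^p}
$$
are dominated by $|y|^p$. They tend to zero almost everywhere, because $x\ne0$
almost everywhere, $|\cdot|^p$ is locally Lipschitz off the origin, and $p<1$.
So their integrals tend to zero.
\end{proof}

\section{Questions and attributions}\label{sec:misc}

\subsection*{What remains}
The main problem left open is the following.

\begin{quest}
Is every separable transitive quasi-Banach space locally convex?
\end{quest}

By Lemma~\ref{lem:exponent}(a), an affirmative answer would reduce the
quasi-Banach rotations problem to the original one. By
Proposition~\ref{prop:example}, a proof would have to use more than almost
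transitivity and bluntness. Also, our obstruction is isometric, so it does not
answer the next question.

\begin{quest}
Let $0<p<1$. Does $\G_p$, or $L_p[0,1]$, admit an equivalent transitive
quasinorm?
\end{quest}

\subsection*{Mazur, Effros}
Corollary~\ref{cor:lp2} is the counterpart of the smoothness of separable
transitive Banach spaces, which Ferenczi and Rosendal \cite{FR} complemented by
proving strict convexity. In the convex case one first finds a smooth point and
then moves it around. For $p<1$ there may be no blunt point to start with, as
Proposition~\ref{prop:noblunt} shows, so the regularity has to come from the
group. The relevance of Effros's theorem to the rotations problem is noted
in \cite{CFR}.

\subsection*{Finet}
Lemma~\ref{lem:exponent}(a) is an instance of the familiar fact that two
continuous invariant gauges on an almost transitive space are proportional.
Part (b) follows the pattern of Finet's theorem \cite{Finet} that an almost
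transitive norm on a super-reflexive space has the best available modulus of
convexity of power type. The submultiplicativity argument in its proof is a
standard one from the theory of type.

\subsection*{Lusky}
Lusky \cite{Lusky2} obtained almost transitive spaces by treating a countable
dense set of unit vectors one at a time. The example in
Proposition~\ref{prop:example} combines that idea with the changes of density
that make $L_p[0,1]$ almost transitive; see \cite[Chapter 9]{Rolewicz}.

\end{document}
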